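\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\R}{\mathbb R}

\title{Approximation of ball-convex bodies and the\\ relative affine isoperimetric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a convex body in $\R^n$ and let $K$ be a convex body that is an intersection of translates of $C$. We determine the asymptotic volume error when $K$ is approximated by the $C$-hull of $N$ random points, by the $C$-hull of the best $N$ points, and by the best intersection of $N$ translates of $C$. All three limits are given by relative affine surface area. We also prove the sharp isoperimetric inequality for this quantity, with its equality cases. The results hold in every dimension, without any smoothness of $K$ or $C$.
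\end{abstract}

\section{Introduction}

Let $n\ge2$ and fix a convex body $C$ in $\R^n$. A convex body $K$ is \emph{$C$-ball convex} if it is the intersection of the translates of $C$ that contain it \cite{LNT}. These translates take over the role of half spaces. For the Euclidean case $C=RB_2^n$ see \cite{AF,BLN}.

In ordinary convexity, the affine surface area
\[
as(K)=\int_{\partial K}\kappa(K,x)^{\frac1{n+1}}\,d\mu_K(x)
\]
measures how hard it is to approximate $K$ in volume by polytopes. For random polytopes this was shown by B\'ar\'any \cite{Ba} for smooth bodies and by Sch\"utt \cite{Sch} for all bodies. For best approximation of smooth bodies it is due to Gruber \cite{Gr} and B\"or\"oczky \cite{Bo}. The affine isoperimetric inequality then identifies ellipsoids as the worst case.

Sch\"utt, Werner and Yalikun \cite{SWY} were led by floating bodies to the relative affine surface area
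\begin{equation}\label{asR}
as^R(K)=\int_{\partial K}\prod_{i=1}^{n-1}\Big(\kappa_i(K,x)-\frac1R\Big)^{\frac1{n+1}}d\mu_K(x).
\end{equation}
They proposed it as a tool for extending the approximation theory of $C$-ball convex bodies beyond the plane. For smooth planar bodies, asymptotic formulas are known for random approximation \cite{FKV,FPV} and, with $C$ a disc, for best approximation \cite{FV}. In higher dimensions, Fodor \cite{Fo} studied facet numbers of Euclidean random ball-polytopes in smooth bodies, and Marynych and Molchanov \cite{MM} treated the case $K=C$.

The upper bound for $as^R$ in \cite{SWY} is not attained for any finite $R$. Artstein-Avidan and Chor \cite{AC} found the maximum of $as^R$ when the volume is unconstrained. Oliva, Werner and Yalikun \cite{OWY} proved an isoperimetric inequality in dimension $2$.

Here we prove the random and best approximation formulas and the sharp isoperimetric inequality for every $n$, every $C$ and every $C$-ball convex body $K$. Together they show that, for given volumes, homothetic ellipsoids are asymptotically the hardest pairs to approximate.

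The main tool is a nonlinear rescaling under which translates of $C$ converge to half spaces. Unlike a half space, a translate can cut $K$ in several distant places. We control this through the set of all translates that contain $K$. Paraboloid models come from the classical theory \cite{Gr,CSY}, and dominated convergence via the rolling function comes from \cite{SW,Sch}. For Euclidean balls, the use of the dual body to estimate $as^R$ is an idea of \cite{AC}.

\vskip 2mm
\noindent{\bf Further notation.}
We write $h_M$ for the support function of $M$, $\mu_M$ for the surface measure on $\partial M$, and $\sigma$ for that on $S^{n-1}$. The cardinality of $A$ is $|A|$. We assume that $0\in\inte K$. The letter $c$ denotes positive constants that may vary and never depend on the scaling parameter $\lambda$.

\section{Results}

Let $M$ be compact and convex. By Alexandrov's theorem, $h_M$ has a second order expansion at almost every $u\in S^{n-1}$. Let $A_M(u)$ be its Hessian restricted to $u^\perp$, and put $f_M=\det A_M$. If $M$ is a convex body, then at almost every $x\in\partial M$ the outer normal $N_M(x)$ is unique and $\partial M$ is locally the graph, over the tangent plane, of a function
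\[
\tfrac12\langle W_M(x)w,w\rangle+o(\|w\|^2).
\]
Let $\partial^+M$ be the set where $W_M$ exists and is invertible, and $S^+(M)$ the set where $A_M$ exists and is invertible. It is known \cite{Hug,Schn} that $N_M$ maps $\partial^+M$ bijectively onto $S^+(M)$, that $W_M(x)=A_M(N_M(x))^{-1}$ there, and that for Borel functions $\varphi\ge0$,
\begin{equation}\label{change}
\int_{\partial^+M}\varphi(N_M(x))\,d\mu_M(x)=\int_{S^+(M)}\varphi f_M\,d\sigma .
\end{equation}

From now on $K$ is a $C$-ball convex body, and
\[
L=\{t\in\R^n: K+t\subset C\}.
\]
The set $L$ is compact and convex. By compactness, every $x\in\partial K$ has a \emph{supporting translate} $C_x$, that is, a translate of $C$ with $K\subset C_x$ and $x\in\partial C_x$. We fix one.

We call $x$ \emph{flat} if $W_K(x)$ exists and is singular, and then put $W(x)=0$. We call $x$ \emph{curved} if $x\in\partial^+K\cap\partial^+C_x$, and then put $W(x)=W_{C_x}(x)$. Flat and curved points are called \emph{regular}. At such points
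\[
Q(x)=W_K(x)-W(x)
\]
is positive semidefinite. A regular point is \emph{good} if $\det Q(x)>0$ and $K\cap\partial C_x=\{x\}$.

\begin{proposition}\label{structure}
Almost every $x\in\partial K$ is regular, and almost every regular point with $\det Q(x)>0$ is good. For almost every $u=N_K(x)\in S^+(K)$,
\begin{equation}\label{detQ}
A_C(u)=A_K(u)+A_L(u),\qquad \det Q(x)=\frac{f_L(u)}{f_K(u)f_C(u)} .
\end{equation}
\end{proposition}

\begin{definition}
The relative affine surface area of $K$ with respect to $C$ is
\[
as^C(K)=\int_{\partial K}\det Q(x)^{\frac1{n+1}}\,d\mu_K(x).
\]
\end{definition}

For $C=RB_2^n$ this is (\ref{asR}). For general $C$, a product of differences of principal curvatures was suggested in \cite{SWY}. It agrees with our determinant when the two bodies share their principal directions.

\begin{definition}
The $C$-hull $[A]_C$ of a set $A$ is the intersection of all translates of $C$ that contain $A$. For independent uniform random points $X_1,\dots,X_N$ in $K$ put
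\[
E_N=\mathbb E\,\vol_n\big(K\setminus[X_1,\dots,X_N]_C\big).
\]
Further, let
\begin{align*}
\delta_N^{\rm in}&=\inf\big\{\vol_n(K\setminus[A]_C): A\subset K,\ |A|\le N\big\},\\
\delta_N^{\rm out}&=\inf\Big\{\vol_n\Big(\bigcap_{i=1}^N(C-t_i)\setminus K\Big): t_1,\dots,t_N\in L\Big\}.
\end{align*}
\end{definition}

Note that $\conv A\subset[A]_C\subset K$ whenever $A\subset K$.

\begin{theorem}\label{random}
For every convex body $C$ and every $C$-ball convex body $K$,
\[
\lim_{N\to\infty}\Big(\frac{N}{\vol_n(K)}\Big)^{\frac2{n+1}}E_N=\gamma_n\,as^C(K),
\]
where
\[
\gamma_n=\frac{(n^2+n+2)(n^2+1)}{2(n+3)(n+1)!}\,\Gamma\Big(\frac{n^2+1}{n+1}\Big)\Big(\frac{n+1}{\vol_{n-1}(B_2^{n-1})}\Big)^{\frac2{n+1}}.
\]
\end{theorem}

For the ordinary convex hull, with $as(K)$ in place of $as^C(K)$, this is Sch\"utt's theorem \cite{Sch}. The expected number of points $X_i$ outside the $C$-hull of the others is $NE_{N-1}/\vol_n(K)$. So the theorem also covers the number of vertices.

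\begin{theorem}\label{best}
For every convex body $C$ and every $C$-ball convex body $K$,
\begin{align*}
\lim_{N\to\infty}N^{\frac2{n-1}}\delta_N^{\rm in}&=\tfrac12\,\mathrm{del}_{n-1}\,as^C(K)^{\frac{n+1}{n-1}},\\
\lim_{N\to\infty}N^{\frac2{n-1}}\delta_N^{\rm out}&=\tfrac12\,\mathrm{div}_{n-1}\,as^C(K)^{\frac{n+1}{n-1}} .
\end{align*}
\end{theorem}

Here $\mathrm{del}_{n-1}$ and $\mathrm{div}_{n-1}$ are Gruber's constants. He proved \cite{Gr} the same formulas, with $as(K)$, for inscribed polytopes with $N$ vertices and circumscribed polytopes with $N$ facets, when $\partial K$ is $C^2$ with positive curvature. If $as^C(K)=0$, the limits in Theorems \ref{random} and \ref{best} vanish, and we make no claim about the exact order.

\begin{theorem}\label{iso}
For every convex body $C$ and every $C$-ball convex body $K$,
\[
as^C(K)\le n\,\vol_n(B_2^n)^{\frac2{n+1}}\,\vol_n(K)^{\frac{n-1}{n+1}}
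\left(1-\Big(\frac{\vol_n(K)}{\vol_n(C)}\Big)^{\frac1n}\right)^{\frac{n-1}{n+1}} .
\]
Equality holds if and only if $K$ is a translate of $C$, or $K$ and $C$ are homothetic ellipsoids.
\end{theorem}

In particular, balls are the only maximizers of $as^R$ among $R$-ball convex bodies of given volume. Among all pairs with prescribed volumes $\vol_n(K)<\vol_n(C)$, the three limits above are largest exactly for homothetic ellipsoids. If only $\vol_n(C)$ is prescribed, then $as^C(K)$ is largest for homothetic ellipsoids with ratio $\frac n{n+1}$. For $C=RB_2^n$ this last statement is the theorem of \cite{AC}.

\section{Proofs}

\subsection{Proof of Proposition \ref{structure}}

Since $K+L\subset C$, the function $\phi=h_C-h_K-h_L$ is nonnegative. Suppose that $t\in L$, that $z\in K\cap\partial(C-t)$, and that $v$ is an outer unit normal of $C-t$ at $z$. Then $h_C(v)=\langle z,v\rangle+\langle t,v\rangle$, which forces
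\begin{equation}\label{contact}
\phi(v)=0,\qquad h_K(v)=\langle z,v\rangle,\qquad h_L(v)=\langle t,v\rangle .
\end{equation}
For $x\in\partial^+K$ take $z=x$ and $C-t=C_x$. Then $v=N_K(x)$. Hence $\phi$ vanishes on $S^+(K)$.

Let $u=N_K(x)\in S^+(K)$ be a density point of $S^+(K)$ at which $h_C$ and $h_L$ have second order expansions. This holds for almost every $u\in S^+(K)$ and so, by (\ref{change}), for almost every $x\in\partial^+K$. The second order Taylor polynomial of $\phi$ at $u$ is zero, because $\phi$ vanishes on a set of density one at $u$. Thus $A_C(u)=A_K(u)+A_L(u)$, and this map is positive definite. Consequently $x$ is the only point of $\partial C_x$ with normal $u$, and $x$ is curved. Moreover,
\[
Q(x)=A_K^{-1}-A_C^{-1}=A_K^{-1}A_LA_C^{-1}
\]
at $u$, which gives (\ref{detQ}).

Suppose that $K\cap\partial C_x$ contains a point $z\ne x$, and let $v\neq u$ be a unit normal of $C_x=C-t$ at $z$. By (\ref{contact}), both $u$ and $v$ are outer normals of $L$ at $t$. If $v\ne-u$, then $h_L$ is linear on the cone spanned by $u$ and $v$. If $v=-u$, then $L$ equals its face in direction $u$. This face is a point, since $h_L$ is differentiable at $u$. In both cases $f_L(u)=0$, so $\det Q(x)=0$. \hfill$\Box$

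\subsection{Proof of Theorem \ref{random}}

We begin with three local lemmas, which are also used for Theorem \ref{best}. Fix a regular point $x$, and write $u=N_K(x)$, $W=W(x)$, $Q=Q(x)$. For $(w,s)\in u^\perp\times\R$ and $\lambda>0$ let
\[
\Phi_\lambda(w,s)=x+\lambda w-\lambda^2\big(s+\tfrac12\langle Ww,w\rangle\big)u .
\]
This is a bijection onto $\R^n$ that multiplies volume by $\lambda^{n+1}$. To \emph{rescale} means to apply $\Phi_\lambda^{-1}$. Lines parallel to $u$ are vertical, and $-u$ points upward. Throughout, $\lambda\to0$ along a sequence. Put
\[
q(w)=\tfrac12\langle Qw,w\rangle,\qquad \Pi=\{(w,s):s\ge q(w)\}.
\]

Near $x$ we have $K=\{x+w-su: s\ge g_K(w)\}$, and $C_x$ is described in the same way by a function $g$. By the expansion of $g_K$, on each bounded set the rescaled $K$ is eventually the epigraph of a function that converges uniformly to $q$.

Suppose that $x$ is curved and that
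\begin{equation}\label{translates}
C_\lambda=C_x+\lambda\tau_\lambda-\lambda^2\theta_\lambda u,\qquad (\tau_\lambda,\theta_\lambda)\to(\tau,\theta)\in u^\perp\times\R .
\end{equation}
On each bounded set the rescaled $C_\lambda$ is eventually the epigraph of
\[
\lambda^{-2}g\big(\lambda(w-\tau_\lambda)\big)+\theta_\lambda-\tfrac12\langle Ww,w\rangle .
\]
These functions converge locally uniformly to
\[
\ell(w)=-\langle W\tau,w\rangle+\tfrac12\langle W\tau,\tau\rangle+\theta .
\]
We then say that \emph{$C_\lambda$ tends to $\ell$}. As $W$ is invertible, every affine function $\ell$ arises in this way.

\begin{lemma}\label{compact}
Let $C_\lambda$ be any translates of $C$ and let $b_\lambda\to b$. Suppose that $\Phi_\lambda(b_\lambda)$ is a boundary point of $C_\lambda$ with an outer unit normal $\nu_\lambda$ such that $\langle\nu_\lambda,u\rangle\ge0$. Then, along a subsequence, all limit points of the rescaled $C_\lambda$ lie in a closed half space $H$ with $b\in\partial H$. Either $\partial H$ is vertical, or $H=\{s\ge\ell(w)\}$ with $\ell$ affine. In the second case, if $x$ is curved, $C_\lambda$ tends to $\ell$.
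\end{lemma}

\begin{proof}
Write $\nu_\lambda=\xi_\lambda+\eta_\lambda u$ with $\xi_\lambda\perp u$, and $b_\lambda=(w_\lambda,s_\lambda)$. Every $(w,s)$ in the rescaled $C_\lambda$ satisfies
\[
\langle\xi_\lambda,w-w_\lambda\rangle\le\lambda\eta_\lambda\big(s-s_\lambda+\tfrac12\langle Ww,w\rangle-\tfrac12\langle Ww_\lambda,w_\lambda\rangle\big).
\]
If $\|\xi_\lambda\|/\lambda$ is unbounded, division by $\|\xi_\lambda\|$ gives a vertical half space along a subsequence. Otherwise $\xi_\lambda=O(\lambda)$ and $\eta_\lambda\to1$. If $x$ is flat, then $W=0$ and division by $\lambda$ gives the claim.

Let $x$ be curved. Let $p_\lambda\in\partial C_x$ correspond to $\Phi_\lambda(b_\lambda)$ under the translation. It has the normal $\nu_\lambda\to u$, so $p_\lambda\to x$. Write $p_\lambda=x+y_\lambda-g(y_\lambda)u$ with $y_\lambda\perp u$. From $\langle x-p_\lambda,\nu_\lambda\rangle\le0$ we get
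\[
c\|y_\lambda\|^2\le\eta_\lambda g(y_\lambda)\le\langle\xi_\lambda,y_\lambda\rangle .
\]
Hence $y_\lambda=O(\lambda)$ and $g(y_\lambda)=O(\lambda^2)$. So, along a subsequence, the translation vector $\Phi_\lambda(b_\lambda)-p_\lambda$ has the form (\ref{translates}). Thus $C_\lambda$ tends to some $\ell$, and $b$ lies on the graph of $\ell$.
\end{proof}

\begin{lemma}\label{hull}
Let $a_{j,\lambda}\to a_j$ for $1\le j\le k$, and let $z_\lambda\to z\in\inte\,\conv\{a_1,\dots,a_k\}$. Then for small $\lambda$,
\[
\Phi_\lambda(z_\lambda)\in[\Phi_\lambda(a_{1,\lambda}),\dots,\Phi_\lambda(a_{k,\lambda})]_C .
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, a translate $C_\lambda$ contains all $\Phi_\lambda(a_{j,\lambda})$ but not $\Phi_\lambda(z_\lambda)$. Write $z_\lambda=\sum\alpha_ja_{j,\lambda}$ as a convex combination. Since $W\ge0$, the point $\sum\alpha_j\Phi_\lambda(a_{j,\lambda})\in C_\lambda$ lies vertically above $\Phi_\lambda(z_\lambda)$, at distance $O(\lambda^2)$. Between them is the lowest point $\Phi_\lambda(b_\lambda)$ of $C_\lambda$ on this line. Separating $C_\lambda$ from the ray below that point gives a normal with $\langle\nu_\lambda,u\rangle\ge0$.

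We may assume that $b_\lambda\to b$. The half space $H$ of Lemma \ref{compact} contains all $a_j$. But $z$ is at or below $b$, so $z\notin\inte H$. This is a contradiction.
\end{proof}

\begin{lemma}\label{local}
Let $x$ be good, let $C_\lambda$ tend to $\ell$, and let $M\ge0$. The points of $K$ within distance $M\lambda^2$ of $\R^n\setminus C_\lambda$ stay bounded after rescaling. In particular, the rescaled sets $K\setminus C_\lambda$ stay bounded, and their limit points lie in the cap $\{q(w)\le s\le\ell(w)\}$.
\end{lemma}

\begin{proof}
Let $p_\lambda=x+w_\lambda-s_\lambda u$ be such points. They can only accumulate in $K\cap\partial C_x=\{x\}$, so $p_\lambda\to x$. Since $g$ is Lipschitz near $0$,
\[
g_K(w_\lambda)\le s_\lambda\le g(w_\lambda-\lambda\tau_\lambda)+O(\lambda^2).
\]
The expansions of $g_K$ and $g$ give $q(w_\lambda)\le O(\lambda\|w_\lambda\|+\lambda^2)+o(\|w_\lambda\|^2)$. As $Q$ is positive definite, $w_\lambda=O(\lambda)$, and then $s_\lambda=O(\lambda^2)$.
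\end{proof}

The next lemma supplies a majorant. Choose $a>0$ with $aB_2^n\subset K$. Let $r(x)$ be the largest $r\le a$ such that $K$ contains a ball of radius $r$ through $x$. By \cite{SW},
\begin{equation}\label{rolling}
\int_{\partial K}r(x)^{-\alpha}d\mu_K(x)<\infty\qquad\text{for }0\le\alpha<1 .
\end{equation}

\begin{lemma}\label{box}
For $0<\varepsilon<1$, the body $K$ contains a box centered at $(1-\varepsilon)x$ of volume at least $c\,\varepsilon^{\frac{n+1}2}r(x)^{\frac{n-1}2}$, where $c$ depends only on $a$ and $n$.
\end{lemma}

\begin{proof}
Put $r=r(x)$, $z=(1-\varepsilon)x$ and $\rho=\sqrt{a\varepsilon r/2}$. It is enough to show that
\[
z+w+\tfrac{a\varepsilon}2B_2^n\subset K\qquad\text{for all }w\perp u,\ \|w\|\le\rho/2 .
\]
If $\varepsilon>\frac12$ or $a\varepsilon>2r$, then $\rho\le a\varepsilon$, and this follows from $z+a\varepsilon B_2^n\subset K$. Otherwise $w'=w/(1-\varepsilon)$ has $\|w'\|\le\rho\le r$. Hence $p=x+w'-r^{-1}\|w'\|^2u$ lies in the inner ball at $x$. Now use $(1-\varepsilon)p+a\varepsilon B_2^n\subset K$ and $r^{-1}\|w'\|^2\le a\varepsilon/2$.
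\end{proof}

\noindent{\bf Proof of Theorem \ref{random}.}
Let $\mathcal X_\lambda$ be a Poisson process in $K$ of intensity $\lambda^{-n-1}$. Parametrize $K$ by the points $(1-\varepsilon)x$, $x\in\partial K$, and substitute $\varepsilon=\lambda^2h/\langle x,N_K(x)\rangle$. This gives
\begin{equation}\label{cone}
\frac{\mathbb E\,\vol_n(K\setminus[\mathcal X_\lambda]_C)}{\lambda^2}
=\int_{\partial K}\int_0^\infty(1-\varepsilon)_+^{n-1}\,\mathbb P\big((1-\varepsilon)x\notin[\mathcal X_\lambda]_C\big)\,dh\,d\mu_K(x).
\end{equation}
If a set meets all $2^n$ open orthants of a box, then the center of the box is interior to its convex hull. So by Lemma \ref{box} the integrand is at most
\[
2^n\exp\big(-c\,h^{\frac{n+1}2}r(x)^{\frac{n-1}2}\big).
\]
The integral of this over $h$ is $c\,r(x)^{-\frac{n-1}{n+1}}$, which is integrable by (\ref{rolling}).

We compute the pointwise limit at a regular point $x$. Let $\mathcal P$ be a Poisson process of intensity $1$ in $u^\perp\times\R$. We may take $\mathcal X_\lambda=\Phi_\lambda(\mathcal P)\cap K$. The rescaled point $(1-\varepsilon)x$ converges to $(0,h)$. Almost surely $\mathcal P$ misses $\partial\Pi$, and
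\[
\{h:(0,h)\in\inte\,\conv(\mathcal P\cap\Pi)\}=(H_Q,\infty)
\]
for a random number $H_Q\geq0$. Indeed, this set is an open interval, and the orthant argument shows that it contains $h$ with probability tending to $1$ as $h\to\infty$. If $\det Q=0$, then for every $h>0$ the set $\Pi$ contains boxes of arbitrarily large volume centered at $(0,h)$. In that case $H_Q=0$ almost surely.

If $h>H_Q$, then $(0,h)$ is interior to the convex hull of finitely many points of $\mathcal P\cap\inte\Pi$. Their images eventually lie in $K$. By Lemma \ref{hull}, $(1-\varepsilon)x\in[\mathcal X_\lambda]_C$ for small $\lambda$.

Let $x$ be good and $0<h<H_Q$. Choose $h'\in(h,H_Q)$ and a half space that contains $\mathcal P\cap\Pi$ and has $(0,h')$ on its boundary. Its interior contains $(0,H_Q+1)$, so it is the epigraph of an affine function. Lowering this function slightly, we obtain $\ell$ with $\ell(0)>h$ such that the compact cap $\{q\le s\le\ell\}$ misses $\mathcal P$. Let $C_\lambda$ tend to $\ell$. By Lemma \ref{local}, eventually $\mathcal X_\lambda\subset C_\lambda$, while $(1-\varepsilon)x\notin C_\lambda$.

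By Proposition \ref{structure}, the integrand in (\ref{cone}) therefore tends to $\mathbb P(H_{Q(x)}>h)$ for almost all $(x,h)$. If $Q>0$ and $b^{n+1}=\sqrt{\det Q}$, the map
\begin{equation}\label{scaling}
(w,s)\mapsto(bQ^{-1/2}w,b^2s)
\end{equation}
preserves volume and takes the paraboloid of the identity $I$ to $\Pi$. Hence $\mathbb EH_Q=\det Q^{\frac1{n+1}}\,\mathbb EH_I$. By dominated convergence, (\ref{cone}) tends to $\mathbb EH_I\cdot as^C(K)$.

The sequence $E_N$ is bounded and nonincreasing. For fixed $\eta\in(0,1)$, a Poisson variable with mean $(1+\eta)N$ is less than $N$ with exponentially small probability. The same holds for one with mean $(1-\eta)N$ to exceed $N$. Take $\lambda^{-n-1}\vol_n(K)=(1\pm\eta)N$ and let $N\to\infty$, then $\eta\to0$. This proves the theorem with the constant $\mathbb EH_I$.

The same argument applies to the ordinary convex hull in $B_2^n$, with half spaces in place of translates and $W=0$. Then $\Phi_\lambda$ is affine and the three local lemmas are immediate. Comparison with Sch\"utt's theorem gives $\mathbb EH_I=\gamma_n$. \hfill$\Box$

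\subsection{Proof of Theorem \ref{best}}

We treat the inner and the outer problem together. In the inner problem, a \emph{configuration} is a finite set $A\subset K$, and its \emph{gap} is $G(A)=K\setminus[A]_C$. In the outer problem it is a finite family $A$ of translates of $C$ that contain $K$, and $G(A)=(\bigcap A)\setminus K$. In both problems the gap shrinks when $A$ grows. Put
\[
F(\lambda)=\inf_A\big(\vol_n(G(A))+\lambda^{n+1}|A|\big).
\]

We first consider the model problem for $\Pi$. For a finite set $Z\subset\R^{n-1}$ let
\[
e_Z(w)=\inf\Big\{\sum_{z\in Z}\alpha_zq(z-w):\ \alpha_z\ge0,\ \sum\alpha_z=1,\ \sum\alpha_zz=w\Big\}
\]
in the inner problem, and $e_Z(w)=\inf_{z\in Z}q(w-z)$ in the outer problem. In the first case $q+e_Z$ is the lower convex envelope of the points $(z,q(z))$. In the second, $q-e_Z$ is the maximum of the tangent functions of $q$ at the points of $Z$. Let
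\[
m_Q(D)=\inf_Z\Big(\int_De_Z\,dw+|Z|\Big).
\]

\begin{lemma}\label{model}
In each of the two problems there is $\beta\ge0$, depending only on $n$, such that for all $Q\ge0$ and all parallelepipeds $D$,
\[
\frac{m_Q(D)}{\vol_{n-1}(D)}\ \ge\ \lim_{T\to\infty}\frac{m_Q(TD)}{\vol_{n-1}(TD)}=\beta\det Q^{\frac1{n+1}} .
\]
\end{lemma}

\begin{proof}
The set function $m_Q$ is finite on bounded sets, monotone, subadditive and translation invariant. Cover $TD$ by tiles that are translates of another parallelepiped $D'$. This bounds the upper limit by $m_Q(D')/\vol_{n-1}(D')$. So the limit exists and is the infimum of these ratios over all $D'$. Let $\beta$ be its value for $Q=I$. The substitution (\ref{scaling}) gives the formula for $Q>0$. For singular $Q$ use $m_Q\le m_{Q+\eta I}$ and let $\eta\to0$.
\end{proof}

\begin{lemma}\label{price}
We have $\lim_{\lambda\to0}\lambda^{-2}F(\lambda)=\beta\,as^C(K)$.
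\end{lemma}

\begin{proof}
Let $\Sigma=\partial[-1,1]^n$. For $v\in\Sigma$ let $x(v)$ be the point of $\partial K$ on the ray through $v$. This map is bi-Lipschitz. Denote its Jacobian by $J(v)$.

Fix an integer $T$. Consider the open coordinate $(n-1)$-cube of side $T\lambda$ centered at $v$ in the hyperplane of its facet. Let $\Sigma_\lambda$ be the set of $v$ for which this cube lies in the facet, and let $U(v)$ be the open cone over the cube.

Suppose that $v$ is interior to a facet and $x(v)$ is regular. Let $D=D_v$ be the image of the centered unit cube under the differential of $x(\cdot)$ at $v$. Then $\vol_{n-1}(D)=J(v)$. The radial projection to the facet is smooth near $x(v)$. Therefore, on bounded sets, the rescaled $U(v)$ converges to the cylinder $TD\times\R$.

\vskip 2mm
\noindent\emph{Estimate from above.}
Let $\varepsilon>0$. By the theorems of Bronshtein and Ivanov \cite{BI} and Dudley \cite{Du}, for small $\lambda$ there are polytopes $P$ and $P'$, with at most $\varepsilon\lambda^{1-n}/n$ vertices and facets respectively, such that
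\[
(1-c_\varepsilon\lambda^2)K\subset P\subset K\subset\inte P'\subset(1+c_\varepsilon\lambda^2)K .
\]
The closed half space beyond a facet of $P'$ misses $K=\bigcap_{t\in L}(C-t)$. By Helly's theorem it misses the intersection of some $n$ of these translates. So in both problems there is a configuration $A_\lambda$ with
\begin{equation}\label{coarse}
|A_\lambda|\le\varepsilon\lambda^{1-n},\qquad G(A_\lambda)\subset(1+c_\varepsilon\lambda^2)K\setminus(1-c_\varepsilon\lambda^2)K .
\end{equation}
For $v\in\Sigma_\lambda$ put
\[
\psi_\lambda(v)=\inf_A\Big(\lambda^{-n-1}\vol_n\big(G(A_\lambda\cup A)\cap U(v)\big)+|A|\Big).
\]
This is an infimum of continuous functions, hence measurable. Taking $A=\emptyset$ shows that $T^{1-n}\psi_\lambda$ is bounded by a constant depending only on $K$ and $\varepsilon$. We claim that at regular points
\begin{equation}\label{localupper}
\limsup_{\lambda\to0}\psi_\lambda(v)\le m_Q(TD).
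\end{equation}

Fix $Z$ with $\int_{TD}e_Z<\infty$. For $z\in Z$ let $x_{z,\lambda}=x(v)+\lambda z-g_K(\lambda z)u$. After rescaling, these boundary points converge to $(z,q(z))$. By (\ref{coarse}), the rescaled sets $G(A_\lambda)\cap U(v)$ stay bounded.

In the inner problem take $A=\{x_{z,\lambda}:z\in Z\}$. Let $w\in\inte\,\conv Z$ and $s>q(w)+e_Z(w)$. For large fixed $s_0$, the point $(w,s)$ is interior to the convex hull of the points $(z,q(z))$ and $(z,s_0)$, $z\in Z$. Also, by (\ref{coarse}), the points $\Phi_\lambda(z,s_0)$ eventually lie in $[A_\lambda]_C$. By Lemma \ref{hull}, $\Phi_\lambda(w,s)$ is eventually outside the gap of $A_\lambda\cup A$. Points with $s<q(w)$ are eventually outside $K$.

In the outer problem let $A$ consist of supporting translates at the points $x_{z,\lambda}$. For each of them, and along any subsequence, the half space of Lemma \ref{compact} contains $\Pi$ and has $(z,q(z))$ on its boundary. So it is the tangent half space. Hence points with $s<q(w)-e_Z(w)$ are eventually outside $\bigcap A$. Points with $s>q(w)$ are eventually in $K$.

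In both problems, the upper limit of the rescaled gap volume in $U(v)$ is thus at most $\int_{TD}e_Z$. This proves (\ref{localupper}).

On each facet of $\Sigma$ take a uniformly shifted grid of cubes of side $T\lambda$. For each cube contained in the facet, add to $A_\lambda$ a nearly optimal configuration from the definition of $\psi_\lambda$. By (\ref{coarse}), the gap outside the cones over these cubes has volume $O(\lambda^3)$. Averaging over the shifts gives
\[
\lambda^{-2}F(\lambda)\le\varepsilon+O(\lambda)+T^{1-n}\int_{\Sigma_\lambda}\psi_\lambda(v)\,dv .
\]
Let $\lambda\to0$ and then $T\to\infty$. By the reverse Fatou lemma, (\ref{localupper}) and Lemma \ref{model},
\[
\limsup_{\lambda\to0}\lambda^{-2}F(\lambda)\le\varepsilon+\beta\int_\Sigma\det Q(x(v))^{\frac1{n+1}}J(v)\,dv=\varepsilon+\beta\,as^C(K).
\]

\noindent\emph{Estimate from below.}
Now let $A_\lambda$ be arbitrary configurations. We give each element a \emph{location} in $K$. A point is its own location. A translate is located at a point of $K$ nearest to its boundary. Let $\omega_\lambda$ be Lebesgue measure on $G(A_\lambda)$ plus a mass $\lambda^{n+1}$ at the location of each element.

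A given point belongs to $U(v)$ only for a set of $v\in\Sigma_\lambda$ of measure at most $(T\lambda)^{n-1}$. Hence
\[
\lambda^{-2}\omega_\lambda(\R^n)\ge T^{1-n}\int_{\Sigma_\lambda}\lambda^{-n-1}\omega_\lambda(U(v))\,dv .
\]
By Fatou's lemma and Proposition \ref{structure}, it suffices to show, whenever $x(v)$ is good, that
\begin{equation}\label{locallower}
\liminf_{\lambda\to0}\lambda^{-n-1}\omega_\lambda(U(v))\ge\beta\det Q^{\frac1{n+1}}J(v)\,T^{n-1}-o(T^{n-1})\quad(T\to\infty).
\end{equation}

Fix a large $T$ and a subsequence that realizes the lower limit, which we may assume finite. We may also assume that the number of elements located in $U(v)$ is constant, and that each of their rescaled locations converges or tends to infinity. Let $Z$ be the set of horizontal components of the finite limits. Put
\[
Z'=Z\cup(\sqrt T\,\mathbb Z^{n-1}\cap TD),\qquad D'=(T-c\sqrt T)D .
\]
If $c=c(Q,D)$ is large enough, the following holds.
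\begin{itemize}
\item[$(*)$] An ellipsoid $\{y:q(y-y_0)\le\rho\}$ that meets $D'$ and misses $Z'$ lies in $\inte(TD)$.
\end{itemize}
Indeed, there is $c'=c'(Q)$ such that every ellipsoid of this shape with diameter $c'\sqrt T$ contains a lattice point. Choose $c$ so that the closed $c'\sqrt T$-neighborhood of $D'$ lies in $\inte(TD)$. An ellipsoid of larger diameter that meets $D'$ can be shrunk toward a point of $D'$ to diameter $c'\sqrt T$, and so it meets $Z'$. This proves $(*)$.

Let $w\in D'$. In the inner problem let $q(w)<s<q(w)+e_{Z'}(w)$. There is an affine $\ell$ with $\ell(w)>s$ and $\ell<q$ on $Z'$. By $(*)$, the ellipsoid $\{q\le\ell\}$ lies in $\inte(TD)$. Let $C_\lambda$ tend to $\ell$. Suppose that $A_\lambda\not\subset C_\lambda$ infinitely often. By Lemma \ref{local}, rescaled points of $A_\lambda$ then accumulate over this ellipsoid. They are eventually located in $U(v)$, so the ellipsoid meets $Z$, which is false. Thus eventually $[A_\lambda]_C\subset C_\lambda$, and $\Phi_\lambda(w,s)\in G(A_\lambda)$.

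In the outer problem let $q(w)-e_{Z'}(w)<s<q(w)$. Suppose that infinitely often some $C_\lambda\in A_\lambda$ misses $\Phi_\lambda(w,s)$. Apply Lemma \ref{compact} at the lowest point of $C_\lambda$ on this vertical line, which lies below $\Phi_\lambda(w,q(w)+1)\in K$. The limiting half space contains $\Pi$, so it is not vertical. Thus, along a subsequence, $C_\lambda$ tends to some $\ell\le q$ with $\ell(w)\ge s$. Let $z$ be the minimizer of $q-\ell$. Then
\begin{equation}\label{near}
q(w-z)\le q(w)-\ell(w)<e_{Z'}(w).
\end{equation}
Applying $(*)$ to the ellipsoid centered at $w$ that passes through $z$, we get $z\in\inte(TD)$.

The distance from $K$ to $\partial C_\lambda$ is $O(\lambda^2)$. By Lemma \ref{local}, the rescaled locations of $C_\lambda$ are therefore bounded. Within distance $O(\lambda)$ of $x(v)$, the graph $\partial C_\lambda$ has slope $O(\lambda)$. So, uniformly on bounded subsets of the rescaled $K$,
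\[
\lambda^{-2}\,\mathrm{dist}\big(\Phi_\lambda(w',s'),\partial C_\lambda\big)=s'-\ell(w')+o(1).
\]
The only minimizer of $s'-\ell(w')$ on $\Pi$ is $(z,q(z))$, so the rescaled locations converge to it. Hence $z\in Z$, contradicting (\ref{near}). Again $\Phi_\lambda(w,s)\in G(A_\lambda)$ eventually.

In both problems, Fatou's lemma bounds the left side of (\ref{locallower}) from below by
\[
\int_{D'}e_{Z'}\,dw+|Z|\ \ge\ m_Q(D')-O\big(T^{\frac{n-1}2}\big).
\]
Now Lemma \ref{model} gives (\ref{locallower}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{best}.}
Let $\delta_N$ be either of the two errors. Put $p=\lambda^{n+1}$, $\alpha=\frac2{n+1}$ and $\gamma=\beta\,as^C(K)$. Lemma \ref{price} says that
\[
\min_N(\delta_N+pN)=(\gamma+o(1))p^\alpha\qquad(p\to0).
\]
The left side is concave in $p$, and any minimizer $N(p)$ is a supergradient. Comparing it with the difference quotients on $[(1-\eta)p,p]$ and $[p,(1+\eta)p]$ gives
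\[
N(p)=(\alpha\gamma+o(1))p^{\alpha-1},\qquad \delta_{N(p)}=((1-\alpha)\gamma+o(1))p^\alpha .
\]
If $\gamma>0$, choose $p$ with $\alpha\gamma p^{\alpha-1}=(1\pm\eta)N$. Since $\delta_N$ is nonincreasing, letting $N\to\infty$ and $\eta\to0$ yields
\[
\lim_{N\to\infty}N^{\frac2{n-1}}\delta_N=(1-\alpha)\,\alpha^{\frac2{n-1}}\beta^{\frac{n+1}{n-1}}\,as^C(K)^{\frac{n+1}{n-1}} .
\]
If $\gamma=0$, choose $p^{\alpha-1}=N$. Then eventually $N(p)\le N$, so $\delta_N=o(p^\alpha)$ and the same formula holds.

The factor in front of $as^C(K)^{\frac{n+1}{n-1}}$ comes from the model problem alone. As before, the proof applies to the approximation of $B_2^n$ by polytopes, with half spaces in place of translates and $W=0$. By Gruber's theorem the factor is $\frac12\mathrm{del}_{n-1}$ in the inner problem and $\frac12\mathrm{div}_{n-1}$ in the outer problem. \hfill$\Box$

\subsection{Proof of Theorem \ref{iso}}

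By (\ref{change}) and Proposition \ref{structure},
\[
as^C(K)=\int_{S^+(K)}f_K^{\frac n{n+1}}\Big(\frac{f_L}{f_C}\Big)^{\frac1{n+1}}d\sigma .
\]
Put $p=\frac{n(n-1)}{n+1}$, $a=f_K^{1/(n-1)}$ and $b=f_L^{1/(n-1)}$. By (\ref{detQ}) and Minkowski's determinant inequality, $f_C^{1/(n-1)}\ge a+b$ almost everywhere on $S^+(K)$. So the integrand is at most
\[
a^p\Big(\frac b{a+b}\Big)^{\frac pn}=\Psi(a^p,b^p),\qquad\text{where}\quad
\Psi(s,t)=s^{1-\frac1n}\Big[\big(s^{-\frac1p}+t^{-\frac1p}\big)^{-p}\Big]^{\frac1n}
\]
and $\Psi(s,t)=0$ if $st=0$. The bracket is a multiple of a power mean with negative exponent, so it is concave. Hence $\Psi$, a weighted geometric mean of concave functions, is concave. It is also homogeneous of degree $1$, and strictly increasing in each variable on $(0,\infty)^2$.

For a compact convex set $M$ put $\rho_M=(\vol_n(M)/\vol_n(B_2^n))^{1/n}$. The affine isoperimetric inequality \cite{Lu,Hug} states that
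\[
as(M)=\int_{S^{n-1}}f_M^{\frac n{n+1}}d\sigma\le n\,\vol_n(B_2^n)\,\rho_M^p .
\]
Among convex bodies, equality holds exactly for ellipsoids. Both sides vanish if $M$ has no interior points. Since $K+L\subset C$, the Brunn--Minkowski inequality gives $\rho_L\le\rho_C-\rho_K$. Starting with Jensen's inequality, we obtain
\begin{align*}
as^C(K)&\le\Psi\big(as(K),as(L)\big)\le n\,\vol_n(B_2^n)\,\Psi(\rho_K^p,\rho_L^p)\\
&\le n\,\vol_n(B_2^n)\,\Psi\big(\rho_K^p,(\rho_C-\rho_K)^p\big)
=n\,\vol_n(B_2^n)\,\rho_K^p\Big(1-\frac{\rho_K}{\rho_C}\Big)^{\frac pn}.
\end{align*}
This is the asserted inequality.

If $\rho_K=\rho_C$, then $K$ is a translate of $C$ and both sides are zero. Suppose that $\rho_K<\rho_C$ and that equality holds. By the strict monotonicity of $\Psi$, the body $K$ is an ellipsoid and $\rho_L=\rho_C-\rho_K$. Then $C=K+L$, and by the equality case of the Brunn--Minkowski inequality $L$ is homothetic to $K$. Thus $C$ is homothetic to $K$.

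Conversely, if $K$ and $C$ are homothetic ellipsoids with $\rho_K<\rho_C$, then $L$ is a third ellipsoid homothetic to them and $C=K+L$. Every inequality above is then an equality. \hfill$\Box$

\end{document}
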